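\documentclass[12pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\Ind}{\mathbf{1}}

\begin{document}

\title[Optimal withdrawals: a short proof]{Optimal withdrawals under a state-dependent bound on the rate: a short proof by connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the problem of maximizing the expected discounted withdrawals from a diffusion before it reaches zero, when the withdrawal rate is bounded by a concave function of the state. Gu\'erin, Mata, Renaud and Roch showed that a refraction strategy is optimal and computed the value function. We give a short, elementary proof of their theorem. Every solution of the Hamilton--Jacobi--Bellman equation that leaves the origin with nonnegative slope is concave or nondecreasing. Since the set of slopes is connected, one solution is both, and it is the value function.
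\end{abstract}

\maketitle

\section{Introduction}

A controller draws on a reserve that evolves as a diffusion, and wants to maximize the expected discounted amount collected before the reserve is exhausted. If withdrawals are unrestricted, this is a singular control problem \cite{SLG84}. If their rate is bounded, one expects a \emph{refraction strategy} to be optimal: take nothing below some level, and as much as allowed above it. For a constant bound, this was shown in \cite{JS95,AT97} for Brownian motion with drift and in \cite{Zhu15} for general diffusions. Linear bounds were studied in \cite{AS98} for a logistic diffusion and in \cite{RS21} for Brownian motion, and concave bounds in \cite{LR24} for Brownian motion. Gu\'erin, Mata, Renaud and Roch \cite{GMRR24} solved the problem for a general diffusion with a concave drift and a concave bound.

The proof in \cite{GMRR24}, which is the only one we know in this generality, goes through the concavity of a resolvent $I_F$. That step uses a comparison theorem for diffusions, a family of affine majorants, and a study of the concave envelope of $I_F$ in four cases. The authors then compute the performance of every refraction strategy, solve a smooth-fit equation using the convexity properties of two fundamental solutions, and check that the resulting function is concave and twice differentiable. Their sequel \cite{GMRR26}, which allows capital injections, refers to \cite{GMRR24} for the present problem and treats the new one with concave envelopes and viscosity solutions.

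Our contribution is a proof of the main theorem of \cite{GMRR24} that needs none of these steps. We solve the Hamilton--Jacobi--Bellman (HJB) equation as an initial value problem and show that each solution is concave or nondecreasing. Both properties are closed conditions on the initial slope, so some solution has both. This solution is $\mathcal C^2$ from the outset. Its concavity provides the refraction level and the growth bound needed for verification. The explicit formulas are read off at the end. The concavity of $I_F$, which is a separate result of \cite{GMRR24}, is neither used nor reproved.

Two ingredients have precedents. Shooting on the initial slope is classical, and was applied to HJB equations of singular control with constant coefficients in \cite{Coh19,CCY21}. For the \emph{linear} equation, the fact that an increasing solution stays convex once it becomes convex goes back to \cite{SLG84}; see also \cite{Alv03,EL23}. Lemma~\ref{lem:key} is a nonlinear version of that fact, and we prove it in full.

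Section~\ref{sec:model} states the problem and the theorem. Section~\ref{sec:hjb} contains the main lemma, and Section~\ref{sec:candidate} the connectedness argument. Section~\ref{sec:verif} verifies optimality and derives the formulas. The appendix proves a routine estimate.

\section{The control problem and the main result}\label{sec:model}

Let $W$ be a standard Brownian motion on a filtered probability space satisfying the usual conditions, and fix a discount rate $q>0$. A strategy is a progressively measurable rate $\ell=(\ell_t)_{t\ge0}$. Its controlled process is the continuous process satisfying
\[
\mathrm{d}X^\ell_t=\bigl(\mu(X^\ell_t)-\ell_t\bigr)\diff t+\sigma(X^\ell_t)\diff W_t ,
\]
and it terminates at $\tau^\ell_0=\inf\{t\ge0: X^\ell_t\le0\}$. The strategy is \emph{admissible} if $0\le\ell_t\le F(X^\ell_t)$ until termination. Its performance and the value function are
\[
J(x,\ell)=\E_x\left[\int_0^{\tau^\ell_0}e^{-qt}\ell_t\diff t\right],
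\qquad V(x)=\sup_{\ell\text{ admissible}}J(x,\ell),\qquad x\ge0 .
\]
The hypotheses are those of \cite{GMRR24}. Throughout, $\mu'$ and $F'$ denote right derivatives, and derivatives at $0$ are taken from the right.

\begin{assump}\label{ass}
On $[0,\infty)$:
\begin{enumerate}
\item $\mu$ is concave, $\mu(0)>0$ and $\mu'(0)<q$;
\item $\sigma$ is Lipschitz continuous and $\inf\sigma>0$;
\item $F$ is concave and nondecreasing, and $F(0)\ge0$.
\end{enumerate}
\end{assump}

As in \cite{GMRR24}, for $x<0$ we put
\[
\mu(x)=\mu(0)+\mu'(0)x,\qquad F(x)=F(0)+F'(0)x,\qquad \sigma(x)=\sigma(0).
\]
This presupposes that $F'(0)$ is finite. If it is not, put $F=F(0+)$ on $(-\infty,0]$ instead, which leaves the control problem unchanged. In either case $\mu$ and $F$ are locally absolutely continuous, and $|F|$ grows at most linearly.

\subsection*{Refraction strategies and three auxiliary functions}

For $b\ge0$, let $X^b$ and $X$ solve
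\begin{equation}\label{eq:sde}
\mathrm{d}Z_t=\bigl(\mu(Z_t)-G(Z_t)\bigr)\diff t+\sigma(Z_t)\diff W_t
\end{equation}
with $G=F\Ind_{[b,\infty)}$ and $G=F$, respectively. The refraction strategy at level $b$ is $\ell^b_t=F(X^b_t)\Ind_{\{X^b_t\ge b\}}$. It is admissible, and we write $J_b=J(\cdot,\ell^b)$. Set
\[
a=\frac{\sigma^2}{2},\qquad \Gen u=au''+\mu u',\qquad \Gen_Fu=\Gen u-Fu',\qquad
I_F(x)=\E_x\left[\int_0^\infty e^{-qt}F(X_t)\diff t\right].
\]
The following routine facts are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:routine}
For each of these choices of $G$, equation~\eqref{eq:sde} has a unique strong solution, which is a nonexplosive strong Markov process. The times $\rho_n=\inf\{t\ge0:|Z_t|\ge n\}$ satisfy $n\,\E_x[e^{-q\rho_n}]\to0$ as $n\to\infty$. Moreover, $I_F$ is finite, belongs to $\mathcal C^2(\R)$, and satisfies $(\Gen_F-q)I_F=-F$.
\end{lemma}

We also need two classical fundamental solutions on $[0,\infty)$, denoted $\psi_q$ and $\varphi_{q,F}$ in \cite{GMRR24}; see \cite[Part I, Chapter II]{BS02}. The first is the increasing solution $\psi$ of $(\Gen-q)\psi=0$ with $\psi(0)=0$ and $\psi'(0)=1$. The second is the positive decreasing solution $\varphi$ of $(\Gen_F-q)\varphi=0$ with $\varphi(0)=1$. With $\tau_b=\inf\{t\ge0:X_t\le b\}$, it satisfies
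\begin{equation}\label{eq:passage}
\E_x[e^{-q\tau_b}]=\varphi(x)/\varphi(b),\qquad x\ge b\ge0 .
\end{equation}
A positive solution of either equation has a positive second derivative at any critical point. Monotonicity therefore gives $\psi'>0$ and $\varphi'<0$ on $[0,\infty)$.

\begin{theorem}[Gu\'erin, Mata, Renaud and Roch]\label{thm}
Under Assumptions~\ref{ass}, there is a level $b^*\ge0$ such that $\ell^{b^*}$ is optimal, that is, $V=J_{b^*}$. The function $V$ is concave and belongs to $\mathcal C^2[0,\infty)$. Let $\gamma=I_F'(0)-I_F(0)\varphi'(0)$.
\begin{itemize}
\item If $\gamma>1$, then $b^*>0$, it satisfies
\begin{equation}\label{eq:root}
\frac{\psi(b^*)}{\psi'(b^*)}=I_F(b^*)+\bigl(1-I_F'(b^*)\bigr)\frac{\varphi(b^*)}{\varphi'(b^*)},
\end{equation}
and
\begin{equation}\label{eq:V}
V(x)=\begin{cases}
\dfrac{\psi(x)}{\psi'(b^*)}, & 0\le x\le b^*,\\[3mm]
I_F(x)+\dfrac{1-I_F'(b^*)}{\varphi'(b^*)}\,\varphi(x), & x\ge b^*.
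\end{cases}
\end{equation}
\item If $\gamma\le1$, then $b^*=0$ and $V=I_F-I_F(0)\varphi$ on $[0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
The statement in \cite[Section 2]{GMRR24} has a minus sign before the last term of~\eqref{eq:V}. This is a misprint: the formula derived in Section~4 of that paper has the plus sign, as~\eqref{eq:root} requires. Also, concavity of $V$ is asserted there only for $\gamma>1$. The proof below gives it in both cases.
\end{remark}

\section{An analytical property of the HJB equation}\label{sec:hjb}

For $\theta\ge0$, consider the HJB equation with initial slope $\theta$:
\begin{equation}\label{eq:hjb}
au''=qu-\mu u'-F\,(1-u')^+,\qquad u(0)=0,\quad u'(0)=\theta .
\end{equation}
After division by $a$, the right-hand side is continuous, and is Lipschitz in $(u,u')$ uniformly for $x$ in compact sets. By the Picard--Lindel\"of theorem \cite[Chapter 2]{Tes12}, there is a unique solution $u_\theta\in\mathcal C^2[0,\infty)$, and $u_\theta(x)$ is continuous in $\theta$ for each $x$.

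\begin{lemma}\label{lem:key}
For every $\theta\ge0$, the function $u_\theta$ is concave or nondecreasing.
\end{lemma}

\begin{proof}
Write $u=u_\theta$. The right-hand side of~\eqref{eq:hjb} is locally absolutely continuous. Differentiating it gives, almost everywhere,
\[
(au'')'+\bigl(\mu-F\Ind_{\{u'<1\}}\bigr)u''=K,\qquad\text{where}\quad K=(q-\mu')\,u'-F'\,(1-u')^+ .
\]
With the integrating factor $S(x)=\exp\int_0^x(\mu-F\Ind_{\{u'<1\}})/a$, the function $w=Sau''$ has the sign of $u''$ and satisfies $w'=SK$ almost everywhere. Now $q-\mu'$ is positive and nondecreasing, while $F'$ is nonnegative and nonincreasing. Hence:
\begin{enumerate}
\item[(i)] $K<0$ wherever $u'<0$;
\item[(ii)] $K$ is nondecreasing on any interval where $u'$ is nonnegative and nondecreasing.
\end{enumerate}

Suppose that $u$ is not concave. Since $u''(0)\le0$ by~\eqref{eq:hjb}, the set $\{u''>0\}$ is a nonempty open subset of $(0,\infty)$. Let $(\alpha,\beta)$ be one of its components, so that $w(\alpha)=0$ and $w>0$ on $(\alpha,\beta)$. Then $K$ must be positive at points of $(\alpha,\beta)$ arbitrarily close to $\alpha$. By (i), this gives $u'(\alpha)\ge0$. So (ii) applies on $(\alpha,\beta)$, and $K>0$ on the whole of this interval. Thus $w$ increases there and cannot return to zero, which means that $\beta=\infty$.

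Every component is therefore unbounded, so $\{u''>0\}=(\alpha,\infty)$. It follows that $u'$ attains its minimum at $\alpha$, and $u'\ge u'(\alpha)\ge0$.
\end{proof}

\section{A candidate value function}\label{sec:candidate}

We first note that
\begin{equation}\label{eq:bound}
\text{if $u_\theta$ is concave and $u_\theta'(x)\ge1$, then}\quad x\le\bar x:=\frac{\mu(0)}{q-\mu'(0)} .
\end{equation}
Indeed, concavity and~\eqref{eq:hjb} give $qx\,u_\theta'(x)\le qu_\theta(x)\le\mu(x)u_\theta'(x)$, so $qx\le\mu(x)\le\mu(0)+\mu'(0)x$.

\begin{proposition}\label{prop:shoot}
There is $\theta^*\ge0$ such that $u_{\theta^*}$ is both concave and nondecreasing.
\end{proposition}

\begin{proof}
The sets
\[
A=\{\theta\ge0:u_\theta\text{ is concave}\},\qquad B=\{\theta\ge0:u_\theta\text{ is nondecreasing}\}
\]
are closed, because both properties pass to pointwise limits. By Lemma~\ref{lem:key}, they cover the connected set $[0,\infty)$. They therefore intersect, provided that neither is empty.

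We have $0\in A$. Otherwise $0\in B$, so $u_0$ and $u_0'$ are nonnegative, and $au_0''\le qu_0+|\mu|u_0'$. Gronwall's inequality, applied to $u_0+u_0'$, then gives $u_0\equiv0$, which is concave after all.

Next, take $\theta$ so large that $\theta\psi'\ge1$ on $[0,\bar x+1]$. On this interval $\theta\psi$ solves~\eqref{eq:hjb}, so it equals $u_\theta$. By~\eqref{eq:bound}, $\theta\notin A$, and hence $\theta\in B$.
\end{proof}

From now on, let $u=u_{\theta^*}$ and
\[
b^*=\inf\{x\ge0:u'(x)\le1\}.
\]
By~\eqref{eq:bound}, $b^*\le\bar x<\infty$. Since $u$ is concave and nondecreasing,
\begin{equation}\label{eq:shape}
0\le u(x)\le\theta^*x,\qquad u'>1\ \text{ on }[0,b^*),\qquad u'\le1\ \text{ on }[b^*,\infty).
\end{equation}

\section{Verification and identification of the value function}\label{sec:verif}

\begin{proposition}\label{prop:verif}
We have $u=V=J_{b^*}$ on $[0,\infty)$.
\end{proposition}

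\begin{proof}
All three functions vanish at $0$. Let $0<x<n$, let $\ell$ be admissible, and let $T_n$ be the exit time of $X^\ell$ from $(0,n)$. Apply It\^o's formula to $e^{-qt}u(X^\ell_t)$ up to time $t\wedge T_n$. The stochastic integral has a bounded integrand. Taking expectations, using~\eqref{eq:hjb} and letting $t\to\infty$, we get
\begin{equation}\label{eq:ito}
u(x)=\E_x\left[\int_0^{T_n}e^{-qt}(\ell_t+\Delta_t)\diff t\right]+u(n)\,\E_x\bigl[e^{-qT_n}\Ind_{\{T_n<\tau^\ell_0\}}\bigr],
\end{equation}
where
\[
\Delta_t=F(X^\ell_t)\bigl(1-u'(X^\ell_t)\bigr)^+-\ell_t\bigl(1-u'(X^\ell_t)\bigr)\ge0 .
\]
Since $u(n)\ge0$ and $T_n\uparrow\tau^\ell_0$, monotone convergence gives $u(x)\ge J(x,\ell)$.

For $\ell=\ell^{b^*}$, \eqref{eq:shape} shows that $\Delta=0$ and that the last term of~\eqref{eq:ito} is at most $\theta^*n\,\E_x[e^{-q\rho_n}]$. This tends to zero by Lemma~\ref{lem:routine}, so $u(x)=J_{b^*}(x)$.
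\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

By Propositions~\ref{prop:shoot} and~\ref{prop:verif}, $\ell^{b^*}$ is optimal and $V$ is concave and $\mathcal C^2$. It remains to obtain the formulas, and to show that $b^*>0$ exactly when $\gamma>1$.

Started from $x\ge b$, the processes $X^b$ and $X$ coincide until $\tau_b$. The strong Markov property at that time and~\eqref{eq:passage} give
\begin{equation}\label{eq:markov}
J_b(x)-I_F(x)=\bigl(J_b(b)-I_F(b)\bigr)\frac{\varphi(x)}{\varphi(b)},\qquad x\ge b .
\end{equation}
In particular, $J_0=I_F-I_F(0)\varphi$. Hence $J_0'(0)=\gamma$ and $(\Gen_F-q)J_0=-F$.

If $b^*=0$, then $V=J_0$, which is the stated formula, and $\gamma=V'(0)\le1$.

Suppose now that $b^*>0$, so that $V'(b^*)=1$. On $[0,b^*]$, equation~\eqref{eq:hjb} reads $(\Gen-q)V=0$, so $V$ is a multiple of $\psi$. On $[b^*,\infty)$, $V-I_F$ is a multiple of $\varphi$, by~\eqref{eq:markov}. The condition $V'(b^*)=1$ determines both constants and gives~\eqref{eq:V}. Equating the two expressions for $V(b^*)$ gives~\eqref{eq:root}.

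Finally, we show that $\gamma>1$ in this case. Put $h=J_0'-1$. On $[b^*,\infty)$, the nonnegative function $V-J_0$ is a multiple of $\varphi$, so it is nonincreasing. Thus $h(b^*)\ge0$. On $[0,b^*]$, the function $qV-\mu$ is strictly increasing, because $V'\ge1$ and $\mu'<q$. By~\eqref{eq:hjb}, its value at $b^*$ is $a(b^*)V''(b^*)\le0$. The equation for $J_0$ now yields
\[
ah'+(\mu-F)h=qJ_0-\mu\le qV-\mu<0\qquad\text{on }[0,b^*).
\]
So $h(x)\exp\int_0^x(\mu-F)/a$ is strictly decreasing on $[0,b^*]$ and nonnegative at $b^*$. Therefore $\gamma-1=h(0)>0$. \qed

\appendix

\section{A moment estimate and the proof of Lemma~\ref{lem:routine}}\label{app}

The drift $m=\mu-G$ is locally bounded. The scale function $s$, given by $s'(x)=\exp(-\int_0^xm/a)$, transforms~\eqref{eq:sde} into an equation without drift whose coefficient $(s'\sigma)\circ s^{-1}$ is locally Lipschitz; see \cite[Section 5.5.B]{KS91}. Hence~\eqref{eq:sde} has a unique strong solution up to explosion, and this solution is strong Markov. Write $\mathcal Af=af''+mf'$ for its generator.

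Considering $x\ge0$ and $x<0$ separately, we see that
\[
x\,m(x)\le\mu'(0)x^2+\bigl(\mu(0)+F(0)\bigr)|x|,\qquad x\in\R .
\]
Let $\Lambda$ be a Lipschitz constant of $\sigma$. Since $\mu'(0)<q$, we can choose $p>1$ such that
\[
r:=p\mu'(0)+\tfrac12p(p-1)\Lambda^2<q .
\]
Let $f\ge0$ be a $\mathcal C^2$ function equal to $|x|^p$ for $|x|\ge1$. Then $\limsup_{|x|\to\infty}\mathcal Af(x)/f(x)\le r$, so $(\mathcal A-q)f(x)\le C-|x|$ on $\R$ for some constant $C>0$. For $n>|x|\vee1$, apply It\^o's formula up to $t\wedge\rho_n$ and let $t\to\infty$ to obtain
\[
n^p\,\E_x[e^{-q\rho_n}]+\E_x\left[\int_0^{\rho_n}e^{-qt}|Z_t|\diff t\right]\le f(x)+\frac Cq .
\]
The bound on the first term shows that $n\,\E_x[e^{-q\rho_n}]\to0$, and in particular that $Z$ does not explode. The bound on the second shows that the expectation defining $I_F$ converges absolutely, since $|F|$ grows at most linearly.

The linear boundary value problem $(\Gen_F-q)v=-F$ on $[-n,n]$, $v(\pm n)=I_F(\pm n)$, has a $\mathcal C^2$ solution. Indeed, its coefficients are continuous, and by the maximum principle the homogeneous problem has only the zero solution. For $Z=X$ and $|x|<n$, It\^o's formula and then the strong Markov property give
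\[
v(x)=\E_x\left[\int_0^{\rho_n}e^{-qt}F(X_t)\diff t+e^{-q\rho_n}I_F(X_{\rho_n})\Ind_{\{\rho_n<\infty\}}\right]=I_F(x).
\]
As $n$ is arbitrary, $I_F\in\mathcal C^2(\R)$ and $(\Gen_F-q)I_F=-F$. \qed

\end{document}
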